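\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{question}{Question}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\II{\mathbb{I}}
\def\J{\mathcal{J}}
\def\K{\mathcal{K}}
\def\O{\mathcal{O}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\T{\mathcal{T}}
\def\fP{\mathfrak{P}}
\def\fQ{\mathfrak{Q}}
\def\fW{\mathfrak{W}}
\def\t{\mathbf{t}}
\def\wL{\widetilde{L}}
\def\wN{\widetilde{N}}
\def\ev{\operatorname{ev}}
\def\cev{\check{\operatorname{ev}}}
\def\Ind{\operatorname{Ind}}
\def\Exp{\operatorname{Exp}}
\def\Rep{\operatorname{Rep}}
\def\Sym{\operatorname{Sym}}
\def\Hom{\operatorname{Hom}}
\def\rk{\operatorname{rk}}
\def\tor{\operatorname{tor}}
\def\virt{\operatorname{virt}}

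\title{Quantum K-theory of orbifold GIT quotients\\ via non-abelian localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We reconstruct the genus-zero permutation-invariant quantum K-theory of orbifold GIT quotients of vector spaces by connected reductive groups, including insertions from twisted sectors. An explicit family of $q$-hypergeometric series, summed over rational coweights, is shown to consist of values of the big $\J$-function. When the Novikov variables are inverted, this family fills the whole germ of the image cone if and only if every commuting pair in a stabilizer lies in a torus. The condition holds whenever the derived group is simply connected. The proof rests on a wall-crossing formula over the unrigidified inertia stack. We also obtain an extended mirror theorem for toric orbifolds, and versions with Euler-type twistings and level structures.
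\end{abstract}

\section{Introduction}

Quantum K-theory, founded by Givental \cite{Giv} and Lee \cite{Lee}, studies holomorphic Euler characteristics on moduli spaces of stable maps. In genus zero, its permutation-invariant version is encoded in the big $\J$-function. Givental \cite{Perm} parametrized the image of this function for toric manifolds by $q$-hypergeometric series. Givental and Yan \cite{GY} treated grassmannians and conjectured a similar picture for all non-singular GIT quotients. Yan \cite{Yan} settled the case of partial flag varieties, and raised the general problem.

\begin{question}
Given a representation $R$ of a reductive group $G$, is there an explicit description of all values of the big $\J$-function of $R/\!/G$?
\end{question}

Even when all semistable points are stable, $G$ usually has non-trivial finite stabilizers, and the quotient is an orbifold. The inputs of $\J$ then include classes on twisted sectors. The operators used in \cite{Perm,GY,Yan} deform the input by tautological classes, which to leading order lie in the untwisted sector, so they appear to miss most directions. The same difficulty is known in quantum cohomology. For toric stacks it is solved by the extended stacky fans of \cite{CCIT}. For non-abelian groups, Webb \cite{Webb} computed the small $I$-function, and Sultani and Webb \cite{SW} reach twisted sectors in examples by extending the GIT presentation.

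In this paper we answer the Question for orbifold quotients with proper abelian quotient, whenever $G$ is connected and has simply connected derived group. The stabilizers may be non-abelian, and no torus action on the quotient is needed. The presentation does not have to be extended: tautological deformations reach the twisted sectors once their coefficients are allowed negative powers of the Novikov variables. For an arbitrary connected $G$ we determine exactly which directions they reach.

\subsection{Main theorems}

Let $G$ be a connected complex reductive group with maximal torus $T$, Weyl group $W$ and root system $\Phi$. Let $R$ be a representation and $\theta$ a character of $G$. We assume throughout:
\begin{itemize}
\item[(A1)] the $\theta$-semistable locus $R^{ss}$ is non-empty and equal to the stable locus;
\item[(A2)] the $T$-weights of $R$ lie in an open half-space.
\end{itemize}
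Condition (A2) says that the abelian quotient $R/\!/T$ is proper. We allow strictly semistable points for $T$. The target
\[
X=[R^{ss}/G]
\]
is a smooth proper Deligne--Mumford stack. Its inertia stack $IX$ is the union of the \textbf{sectors} $X_g=[R^{ss,g}/Z(g)]$ over finitely many conjugacy classes of elements $g\in T$. Here $R^{ss,g}$ is the fixed locus and $Z(g)$ the centralizer.

Inputs of the big $\J$-function are taken from the space $\K_+$ spanned by the expressions $Eq^b$, where $b\in\QQ$ and $E$ is a bundle on some $X_g$ on which $g$ acts by $e^{-2\pi ib}$. Their coefficients lie in a $\lambda$-algebra $\Lambda$ of Laurent series in the Novikov variables $Q$ and power series in auxiliary variables. The ideal of series of positive order in the auxiliary variables is denoted by $\Lambda_+$. Precise definitions are in Section \ref{prelim}.

For a character $\xi$ of $T$, let $P^\xi$ be the dual of the associated line bundle. We identify the representation ring $\Rep(G)$, with rational coefficients, with the $W$-invariant Laurent polynomials in $P$. For a rational coweight $\lambda$ of $T$, put $g_\lambda=\exp(2\pi i\lambda)$, and let $Q^\lambda$ record the pairing of $\lambda$ with the characters of $G$. We write $f(Pq^\lambda)$ for the result of the substitution $P^\xi\mapsto P^\xi q^{\xi(\lambda)}$. For $a\in\QQ$ set
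\[
\Gamma(x;a)=\frac{\prod_{b\leq 0,\ b\in a+\Z}(1-xq^b)}{\prod_{b\leq a,\ b\in a+\Z}(1-xq^b)},
\qquad
I_\lambda=\frac{\prod_{w}\Gamma(P^w;w(\lambda))}{\prod_{\alpha\in\Phi}\Gamma(P^\alpha;\alpha(\lambda))},
\]
where $w$ runs over the weights of $R$ with multiplicities. With $\Exp(f)=\exp\sum_{k>0}\Psi^k(f)/k$, define
\begin{equation}\label{bigI}
I(\t)=\frac1{|W|}\sum_{\lambda}Q^\lambda\,\Ind_{g_\lambda}\left(I_\lambda\cdot\Exp\frac{\t(Pq^\lambda,q)}{1-q}\right),
\qquad \t\in\Rep(G)[q^{\pm1}]\otimes\Lambda_+.
\end{equation}
The sum is over all rational coweights. The operation $\Ind_g$ sums over the stabilizer of $g$ in $W$ and reads the result as a class on $X_g$ (Section \ref{induction}). Let $[\,\cdot\,]_+$ denote the Laurent polynomial part of a rational function of $q$.

\begin{theorem}\label{oncone}
For every $\t$ as above,
\[
(1-q)I(\t)=\J(\tau(\t)),\qquad\text{where}\quad \tau(\t)=[(1-q)I(\t)]_+-(1-q).
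\]
\end{theorem}

The characteristic function of the identity component $Z(g)^0\subset Z(g)$ is a rational virtual character. It defines an idempotent $\varepsilon_g\in K(X_g)$. We call $\K_+^{\tor}=\bigoplus_g\varepsilon_g\K_+$ the \textbf{toral part} of $\K_+$. Our central result is the following.

\begin{theorem}\label{cover}
As $\t$ varies, $\tau(\t)$ takes exactly the values in $\tau(0)+\K_+^{\tor}\otimes\Lambda_+$. Moreover, $\K_+^{\tor}=\K_+$ if and only if
\begin{itemize}
\item[$(*)$] any two commuting elements in the stabilizer of a stable point lie in a common torus of $G$.
\end{itemize}
Condition $(*)$ holds if the derived group of $G$ is simply connected.
\end{theorem}

\begin{corollary}\label{all}
Under $(*)$, the series $(1-q)I(\t)$ fill the formal neighborhood of $(1-q)I(0)$ in the image of $\J$. Every coefficient of every value $\J(\tau)$ is obtained from \eqref{bigI} by finitely many algebraic operations.
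\end{corollary}

In particular this applies to every product of general linear, special linear and symplectic groups. If $G$ acts freely on $R^{ss}$, only integral $\lambda$ contribute, and one gets the kind of parametrization predicted in \cite{GY}. At the other extreme, the classifying stacks $BS_3$, $BS_4$ and $BS_5$ are quotients of our type. For them, \eqref{bigI} computes Euler characteristics on compactified Hurwitz spaces. Condition $(*)$ can fail, as the quotient of $\operatorname{Flag}(1,2;3)$ by $SO(3)$ shows (Section \ref{toral}).

For a torus, the negative powers of $Q$ can be removed in closed form. Let $G=T$. Choose a set $\Sigma$ of rational coweights $\mu$, one with $g_\mu=g$ for each sector $X_g$, such that $w(\mu)\geq0$ for all $w$. Let $h_k(f)$ be the coefficient of $s^k$ in $\Exp(sf/(1-q))$, where $\Psi^js=s^j$. Let $\mathfrak m\subset\Lambda$ consist of the series without constant term in which every Novikov monomial $Q^\beta\neq1$ has $\theta(\beta)>0$.

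\begin{theorem}\label{toric}
Let $G=T$. As the $\t_\mu$ range over $\Rep(T)[q^{\pm1}]\otimes\mathfrak m$, the series
\[
(1-q)\sum_{\lambda}\sum_{k\in\Z_{\geq0}^\Sigma}Q^{\lambda-\sum k_\mu\mu}\prod_{\mu}h_{k_\mu}\big(\t_\mu(Pq^\lambda,q)\big)\prod_w\Gamma\Big(P^w;w(\lambda)-\sum_\mu k_\mu\lceil w(\mu)\rceil\Big)\,\mathbf 1_{g_\lambda}
\]
ranges over all values $\J(\tau)$ with $\tau\in\K_+\otimes\mathfrak m$. Here $\mathbf 1_g$ is the structure sheaf of $X_g$.
\end{theorem}

This is the K-theoretic counterpart of the mirror theorem of \cite{CCIT}. Theorem \ref{twisted} extends Theorems \ref{oncone} and \ref{cover} to twisted theories. We do not treat strictly semistable points, disconnected groups, non-toral inputs or higher genus.

\subsection{Method of proof}

Theorem \ref{oncone} is a quasimap wall-crossing formula with light marked points, which we borrow from Ciocan-Fontanine and Kim \cite{CK}. Wall-crossing for general GIT targets is due to Zhou \cite{Zhou} in cohomology and to Zhang and Zhou \cite{ZZ} in K-theory. For free quotients, \cite{ZZ} and Wen's computation \cite{Wen} give the case $\t=0$. The statement in \cite{ZZ} has no light points, and its inputs live on the rigidified inertia stack. Our inputs involve fractional powers of $q$, so we prove the formula that we need.

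Instead of a master space, we push all sheaves forward to the smooth stack of quasimaps to $\PP^N$. There we compute local cohomology along two stratifications. This is non-abelian localization in the sense of Teleman and Woodward \cite{TW} and Halpern-Leistner \cite{HL}.

For Theorem \ref{cover}, we choose a logarithm $\mu$ of $g$ in the fundamental alcove. We then construct a tautological insertion which forces a quasimap to vanish at a light point at least as $z^\mu$ does. In lowest degree, such a base point has the effect of an orbifold marking with monodromy $g$, at the price of a factor $Q^\mu$. The use of the Novikov field to reach twisted sectors has a precedent in the work of Gonz\'alez and Woodward on toric orbifolds \cite{GW1,GW2}.

\subsection{Structure}

Section \ref{prelim} sets up K-rings, induction and $\J$-functions. Theorem \ref{oncone} is proved in Section \ref{wall}. Section \ref{recon} begins with an example and then proves Theorem \ref{cover}, Corollary \ref{all} and Theorem \ref{toric}. Section \ref{twist} deals with twisted theories.

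\section{Preliminaries}\label{prelim}

We replace $\theta$ by a positive multiple, so that there are semi-invariants $f_0,\ldots,f_N$ of weight $\theta$ whose common zero locus is $R\setminus R^{ss}$. In particular $\theta$ is trivial on stabilizers of stable points. By (A2) and averaging over $W$, there is a central cocharacter $\sigma$ with $w(\sigma)>0$ for all weights $w$.

\subsection{K-rings}\label{Kring}

We write $K(\cdot)$ for the Grothendieck group of algebraic vector bundles with rational coefficients. Let $H$ be $T$ or $Z(g)$. Since $R^{ss,g}$ is open in a representation, $K_H(R^{ss,g})$ is a quotient of $\Rep(H)$. By the localization theorem \cite{EG}, its complexification is supported on the conjugacy classes of elements of $H$ that have a fixed point in $R^{ss,g}$. There are finitely many of these, so the ring is finite-dimensional. Hence a polynomial over this ring with invertible constant term becomes invertible when scalars are extended to rational functions.

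Let $g$ have order $r$, and let $q^{1/r}$ be the standard character of $\C^\times$. Put
\[
\II X=\coprod_g\Big[R^{ss,g}\Big/\big((Z(g)\times\C^\times)/\langle(g,e^{2\pi i/r})\rangle\big)\Big],
\qquad \K_+=K(\II X).
\]
This agrees with the description of $\K_+$ in the Introduction. The same group is known as quasi-elliptic cohomology \cite{Huan}.

The stack $\II X$ classifies $\mu_r$-gerbes equipped with a representable map to $X$ and a line bundle $\wL$ on which $\mu_r$ acts by the standard character. Its universal gerbe is $IX\times B\C^\times$, with $\wL=q^{1/r}$. Sheaves on $\II X$ are graded by the exponent of $q$, which we call the \textbf{weight}.

The \textbf{loop space} is $\K=\K_+\otimes_{\QQ[q^{\pm1}]}\QQ(q)$. For $f\in\K$, let $f^{(0)}$ and $f^{(\infty)}$ be its expansions at $q=0$ and $q=\infty$. Using subscripts for ranges of weights, we have
\begin{equation}\label{plus}
[f]_+=f^{(0)}_{<0}+f^{(\infty)}_{\geq0}.
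\end{equation}
The remainder $[f]_-=f-[f]_+$ is regular at $0$ and vanishes at $\infty$.

\subsection{Induction}\label{induction}

The root system of $Z(g)^0$ is $\Phi_g=\{\alpha:\alpha(g)=1\}$. By a \textbf{$g$-fraction} we mean an expression
\[
\frac{\varphi}{\prod_{\alpha\in\Delta}(1-P^\alpha)},
\]
where $\Delta$ is a positive system of $\Phi_g$, and $\varphi$ lies in the ring $\Rep(T)[q^{\pm1/r}]$ with the elements $1-P^\xi q^b$, $b\neq0$, inverted.

Let $B\subset Z(g)^0$ be the Borel subgroup with roots $-\Delta$. The K-ring of $[R^{ss,g}/B]$ is $K_T(R^{ss,g})$. We define $\Ind_g$ of the fraction to be the pushforward of $\varphi$ along the flag bundle $[R^{ss,g}/B]\to X_g$. It is zero if $X_g$ is empty.

By the Weyl character formula, this class comes from the class function on $Z(g)$ which vanishes outside $Z(g)^0$, and whose restriction to $T$ is the sum of the translates of the fraction under $\operatorname{Stab}_W(g)$. Thus $\Ind_g$ depends only on the fraction, is linear in it, and takes values in the image of $\varepsilon_g$. Note that $I_\lambda$ is a $g_\lambda$-fraction: its denominators with $b=0$ are the $1-P^\alpha$ with $\alpha(\lambda)\in\Z_{<0}$.

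\begin{lemma}\label{vanish}
Let $\lambda$ be a rational coweight, and let $n_w\geq0$ be integers. Suppose that a $g_\lambda$-fraction whose numerator is a multiple of $\prod_w\Gamma(P^w;w(\lambda)-n_w)$ has non-zero induction.
\begin{itemize}
\item[(i)] If $\eta$ is a rational coweight with $w(\eta)\geq w(\lambda)-n_w$ for all $w$, then $\eta=0$ or $\theta(\eta)>0$.
\item[(ii)] Under a bound $\theta(\lambda)\leq d$, there are finitely many possible $\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $R'\subset R^{g_\lambda}$ be the sum of the weight spaces with $w(\lambda)-n_w\in\Z_{\geq0}$. Every other weight $w$ of $R^{g_\lambda}$ contributes a factor $1-P^w$ to the numerator. The product of these factors is the Koszul class of $R'$. It vanishes in $K_T(R^{ss,g_\lambda})$ unless $R'$ contains a stable point $v$.

By the Hilbert--Mumford criterion, $\theta$ is positive on the non-zero points of the cone defined by $w\geq0$ for all weights $w$ occurring in $v$. This gives (i). The coweight $\lambda$ lies in this cone, whose part with $\theta\leq d$ is compact. It also lies in the lattice on which these weights are integral. There are finitely many possible sets of weights, and (ii) follows.
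\end{proof}

\subsection{$\J$-functions}

Let $A=\prod_{n\geq0}A_n$ be a graded $\QQ$-algebra with $A_0=\QQ$ and Adams operations satisfying $\Psi^kA_n\subset A_{kn}$. The main example is the ring of symmetric functions in several alphabets. For a vector space $V$, let $V\otimes\Lambda$ denote the space of series
\[
\sum_{n,\beta}v_{n,\beta}Q^\beta,\qquad v_{n,\beta}\in V\otimes A_n,
\]
which for each $n$ and $d$ have finitely many terms with $\theta(\beta)\leq d$. Here $\beta$ runs over the homomorphisms from the characters of $G$ to $\QQ$ with $\theta(\beta)\in\Z$. The series with only $n\geq1$ form $V\otimes\Lambda_+$. We set $\Psi^kQ^\beta=Q^{k\beta}$, $\Psi^kq=q^k$ and $\Psi^kP^\xi=P^{k\xi}$. By Lemma \ref{vanish}, $I(\t)$ is a well-defined element of $\K\otimes\Lambda$.

Let $M_{n,\beta}$ be the stack of genus-zero twisted stable maps to $X$ of degree $\beta$ with marked gerbes $p_0,\ldots,p_n$ \cite{AGV}. The orbifold cotangent line $\wL_i$ on $p_i$ defines a map $\ev_i:M_{n,\beta}\to\II X$. The pullback of $q$ is the coarse cotangent line $L_i$.

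At $p_0$ we use the tangent line $\wL_0^{-1}$ instead, and call the resulting map $\cev$. It induces a map $\ev_0$ from the gerbe $p_0$ to $IX$. The \textbf{big $\J$-function} is
\begin{equation}\label{J}
\J(\tau)=1-q+\tau+\sum_{n,\beta}Q^\beta\,(\ev_0)_*\left(\frac{\O^{\virt}\otimes\bigotimes_{i=1}^n\ev_i^*\tau}{1-q^{1/r}\wL_0}\right)^{S_n}.
\end{equation}
Here $r$ is the order of $p_0$, and the fraction is expanded at $q=0$. We identify rational functions with their expansions there. The input $\tau\in\K_+\otimes\Lambda$ is required to have only terms with $\theta(\beta)>0$ in its $A_0$-component. For a manifold, \eqref{J} is the definition used in \cite{Perm,Yan}.

The $S_n$-invariants are understood as in \cite{Perm}. Suppose $\tau=\sum x_a\tau_a$, where the $\tau_a$ are perfect complexes and $\Psi^kx_a=x_a^k$. Then one takes the external tensor power with its permutation action, whose class depends only on the class of $\tau$. The result is symmetric in variables $x_a$ attached to the same complex. General coefficients are substituted by homomorphisms of $\lambda$-rings out of the ring of symmetric functions.

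\section{Non-abelian localization}\label{wall}

In this section we prove Theorem \ref{oncone}. Each coefficient of either side involves finitely many terms of $\t$, and both sides commute with the substitutions just described. So we may assume
\[
\t=\sum_ax_aE_aq^{j_a},
\]
a finite sum in which $\Psi^kx_a=x_a^k$ and each $E_a$ is a representation of $G$. We give $x_a$ degree $1$ and $Q^\beta$ degree $\theta(\beta)$.

All sheaf operations are derived. Cohomology is taken only on quasi-compact stacks with affine stabilizers, where pushforward commutes with base change and filtered colimits \cite{DG}.

\subsection{Structure of proof}

\subsubsection*{Quasimaps with light points}

Let $\fQ_{n,d}$ be the stack of the following data:
\begin{itemize}
\item a genus-zero twisted prestable curve $C$ with markings $p_0,\ldots,p_n$;
\item a representable map $u:C\to[R/G]$ which sends the nodes, the markings and the generic points into $X$;
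\item \textbf{light points} $y_1,\ldots,y_m$ in the smooth unmarked locus, possibly equal, with $\deg u^*\theta+m=d$.
\end{itemize}
The light points are unordered, in the sense that we take the quotient stack by $S_m$.

This stack is open in the derived total space of the complex $R\pi_*u^*R$ over the smooth stack of pointed curves with a $G$-bundle. It is therefore quasi-smooth, and on the locus of stable maps its structure sheaf has class $\O^{\virt}$. Let $\E$ be its structure sheaf, tensored with $\bigoplus_ax_a\,u^*E_a\otimes\omega_C^{j_a}$ at each light point, and weighted by $Q^\beta$ on the components where $u$ has degree $\beta$.

Let $\fP_{n,d}$ be the stack of untwisted genus-zero prestable quasimaps to $\PP^N$ of degree $d$, with markings $p_0,\ldots,p_n$ and no light points. It is smooth over the stack of prestable curves, because the line bundle of such a quasimap has no $H^1$. There is a morphism
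\[
\rho:\fQ_{n,d}\longrightarrow\fP_{n,d}.
\]
It passes to the coarse curve and multiplies the sections $f_i(u)$ by the equation of the divisor $\sum y_j$.

\begin{lemma}\label{proper}
The morphism $\rho$ is proper with Deligne--Mumford fibers.
\end{lemma}

\begin{proof}
Fix a family in $\fP_{n,d}$. Its base scheme is finite over the parameter space, so the tuples $y$ for which $\sum y_j$ lies in the base scheme form a finite scheme. Dividing by their equation reduces us to $m=0$.

\'Etale locally we can add untwisted markings, away from the base points, until the curve is stable. Then $\rho$ becomes a base change of the morphism from $(0+)$-stable quasimaps to $X$ to $(0+)$-stable quasimaps to $\PP^N$. In a fixed degree, both of these are proper Deligne--Mumford stacks \cite[Theorem 2.7]{CCK}.
\end{proof}

For an integer $e\geq0$, let $\fP^e_{n,d}\subset\fP_{n,d}$ be the open substack on which
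\begin{itemize}
\item base points have length at most $e$;
\item components with exactly one special point have degree greater than $e$;
\item components with exactly two special points have positive degree.
\end{itemize}
This is a space of $\epsilon$-stable quasimaps, hence a proper Deligne--Mumford stack \cite{CCK}. Let $C^e(\tau)$ be the sum over $n,d$ of the pushforwards in \eqref{J}, with $M_{n,\beta}$ replaced by $\rho^{-1}(\fP^e_{n,d})$ and $Q^\beta\O^{\virt}$ by $\E$. For $e=0$ there are neither base points nor light points, so $\J(\tau)=1-q+\tau+C^0(\tau)$.

\subsubsection*{Reduction to two propositions}

In Section \ref{tails} we attach a rational function $U_d$ to the irreducible curves in $\fQ_{0,d}$. Put
\[
\J^e(\tau)=1-q+\tau+\sum_{0<d\leq e}U_d+C^e(\tau).
\]
Call $\tau$ \textbf{integral} if it is a finite sum of classes of perfect complexes times monomials in $Q,x$ of positive degree.

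\begin{proposition}\label{crossing}
For $e\geq1$ the class $[U_e]_+$ is integral, and $\J^e(\tau)=\J^{e-1}(\tau+[U_e]_+)$ for all integral $\tau$.
\end{proposition}

\begin{proposition}\label{formula}
We have $1-q+\sum_{d>0}U_d=(1-q)I(\t)$.
\end{proposition}

These imply Theorem \ref{oncone}. Indeed, Proposition \ref{crossing} gives $\J^e(0)=\J(\sum_{d\leq e}[U_d]_+)$. The stack $\fP^e_{0,d}$ is empty for $d\leq e$, so by Proposition \ref{formula} the left side agrees with $(1-q)I(\t)$ in degrees at most $e$. Now let $e\to\infty$.

\subsection{Tails}\label{tails}

We use two standard filtrations, for a perfect complex $\F$ on a smooth stack $Y$.
\begin{itemize}
\item[(F1)] Let $S\subset Y$ be smooth and closed, with normal bundle $\mathcal N$. Then the local cohomology of $\F$ along $S$ has an exhaustive filtration with quotients $\F|_S\otimes\det\mathcal N\otimes\Sym^j\mathcal N[-\rk\mathcal N]$, $j\geq0$.
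\item[(F2)] Let $Y\to Y_0$ be an affine space bundle with a section, contracted to that section by a central $\C^\times$ in the stabilizers of $Y_0$. Then each weight component of the pushforward of $\F$ has a finite filtration whose quotients are the components of that weight of $\F|_{Y_0}\otimes\Sym^j\mathcal N^\vee$. Here $\mathcal N$ is the normal bundle of the section.
\end{itemize}
Both come from the powers of the ideal of the closed substack.

Fix $e\geq1$. Let $\T\subset\fQ_{0,e}$ and $\T'\subset\fP_{0,e}$ be the loci of irreducible curves, which we call \textbf{tails}. Put the marking at $z=\infty$. An object of $\T'$ is then a vector polynomial $v_0z^e+\cdots+v_e$ with $v_0\neq0$, up to scalars and affine changes of $z$.

The point $[v_0]$ and the tangent line $q$ at the marking define a map $\T'\to\PP^N\times B\C^\times$. Translations of $z$ act freely, so this map is an affine space bundle, and its coordinates have positive weights. The tails with a base point of length $e$ form a section $F\subset\T'$. Let $\mathcal N_F$ be its normal bundle, and put
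\[
\Omega=\O_F\otimes\det\mathcal N_F\otimes\Sym\mathcal N_F[-\rk\mathcal N_F].
\]

By Lemma \ref{proper}, the map $(\rho,\cev):\T\to\T'\times_{\PP^N\times B\C^\times}\II X$ is proper. Its target is smooth, so the pushforward $\mathcal H$ of $\E$ is perfect. The section $F$ gives a copy of $\II X$ in this target, and we define
\[
U_e=\frac{\mathcal H|_{\II X}}{\sum_i(-1)^i\bigwedge^i\mathcal N_F^\vee}.
\]
The expansion of the inverse denominator at $q=0$ is $\Sym\mathcal N_F^\vee$. Its expansion at $q=\infty$ is $(-1)^{\rk\mathcal N_F}\det\mathcal N_F\otimes\Sym\mathcal N_F$. By (F2) and the projection formula,
\begin{equation}\label{expansions}
\cev_*(\E)=U_e^{(0)},\qquad \cev_*(\E\otimes\rho^*\Omega)=U_e^{(\infty)}.
\end{equation}

\begin{lemma}\label{lastwall}
The term of $C^{e-1}$ with $(n,d)=(0,e)$ equals $[U_e]_-$.
\end{lemma}

\begin{proof}
A curve in $\fP^{e-1}_{0,e}$ has only one component with a single special point, and this component carries the whole degree. A reducible such curve would have a constant component with two special points. Hence $\fP^{e-1}_{0,e}=\T'\setminus F$.

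By (F1) and \eqref{expansions}, the pushforward of $\E$ from $\rho^{-1}(\T'\setminus F)$ to $\II X$ is $U_e^{(0)}-U_e^{(\infty)}$. Since $\wL_0=\cev^*q^{-1/r}$, tensoring with $\wL_0^j$ and pushing to $IX$ extracts the coefficient of $q^{j/r}$. The term in question is therefore $(U_e^{(0)}-U_e^{(\infty)})_{\geq0}$. By \eqref{plus}, this is the expansion of $[U_e]_-$.
\end{proof}

\subsection{Two stratifications}

Fix $(n,d)$ with $n>0$ or $d>e$. Let $\fW\subset\fP_{n,d}$ be defined like $\fP^e_{n,d}$, except that components with one special point may also have degree equal to $e$. We call such components \textbf{$e$-tails}. By the choice of $(n,d)$, their special point is a node.

Removing from $\fW$ the curves with an $e$-tail leaves $\fP^e_{n,d}$. Removing instead the curves with a base point of length $e$ leaves $\fP^{e-1}_{n,d}$.

Fix $j\geq0$, and let $\F$ be the pushforward of $\E\otimes\wL_0^j\otimes\bigotimes_{i=1}^n\ev_i^*\tau$ from the gerbe $p_0$ over $\rho^{-1}(\fW)$ to $\fW\times IX$. It is perfect by Lemma \ref{proper}. We write $\chi$ for the $S_n$-invariant pushforward to $IX$, and suppress the factor $IX$ in the notation. We compute $\chi(\fW,\F)$ in two ways.

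\subsubsection*{Stratification by tails}

Inside $\fW$, an $e$-tail remains an $e$-tail under specialization. The locus with exactly $k$ of them is therefore closed in the open locus with at most $k$. It is
\[
\big[\fP^e_{n+k,d-ke}\times_{(\PP^N)^k}(\T')^k\big/S_k\big].
\]
Its normal bundle is $\bigoplus_{i=1}^kN_i$, where $N_i=L_{n+i}^{-1}\otimes q_i$ smooths the $i$-th node. By (F1), this stratum contributes
\begin{equation}\label{minus}
\chi\Big(\fP^e_{n+k,d-ke}\times_{(\PP^N)^k}(\T')^k,\ \F\otimes\bigotimes_{i=1}^k\Big(\bigoplus_{l\geq1}N_i^l[-1]\Big)\Big)^{S_k}.
\end{equation}
Both $N_i$ and the coordinates on $\T'$ have positive $q_i$-weights, and only weight zero has cohomology. So by (F2), finitely many summands contribute, each with bounded coherent cohomology. In particular $\chi(\fW,\F)$ is defined, and it is the sum of \eqref{minus} over $0\leq k\leq d/e$.

\subsubsection*{Stratification by base points}

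Two base points of length $e$ cannot collide in $\fW$. So the locus $S$ with exactly $k$ of them is closed in the open locus with at most $k$.

On $S$, divide out these base points and mark their positions. The result lies in $\fP^{e-1}_{n+k,d-ke}$, except that a new marking may sit on a constant component with one node and no other special point. The choice of such a bubble at a marking is classified by $[\mathbb A^1/\C^\times]$, through the smoothing line $N_i$ and its section. Hence
\[
S=\big[\fP^{e-1}_{n+k,d-ke}\times[\mathbb A^1/\C^\times]^k\big/S_k\big].
\]
The map from this stack to the open locus is a closed immersion. It is proper, because the positions lie in the finite base scheme. It is a monomorphism, because near a position $z=a$ some coordinate is a unit times $(z-a)^e$, and this determines $a$ over any parameter scheme in characteristic zero.

The zero section of $S$ is $[\fP^{e-1}_{n+k,d-ke}\times_{(\PP^N)^k}F^k/S_k]$. It is cut out transversally by the $k$ smoothing parameters. Along it, the normal bundle of $S$ is therefore the sum of the $k$ copies of $\mathcal N_F$. By (F1) and then (F2), the stratum contributes
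\begin{equation}\label{plusstratum}
\chi\Big(\fP^{e-1}_{n+k,d-ke}\times_{(\PP^N)^k}(\T')^k,\ \F\otimes\bigotimes_{i=1}^k\Big(\Omega_i\otimes\bigoplus_{l\leq0}N_i^l\Big)\Big)^{S_k}.
\end{equation}
This time $\mathcal N_F$ and $N_i^{-1}$ have negative weights, so the sum is again finite.

\subsection{Proof of Proposition \ref{crossing}}\label{gluing}

We express \eqref{minus} and \eqref{plusstratum} in terms of $X$ by base change along $\rho$.

At a node of order $r$, the smoothing parameter of the coarse curve is the $r$-th power of that of the twisted curve \cite{Ols}. The latter is a section of a line bundle $\wN$ with $\wN^r=N$. Thus the preimage of the coarse boundary is a thickening of the twisted boundary. Its structure sheaf is filtered with quotients $\bigotimes_i\wN_i^{-a_i}$, $0\leq a_i<r_i$. Passing to the twisted boundary therefore replaces $\bigoplus_{l\geq1}N^l$ by $\bigoplus_{l\geq1}\wN^l$, and $\bigoplus_{l\leq0}N^l$ by $\bigoplus_{l\leq0}\wN^l$.

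A twisted node identifies the marked gerbes of its two branches, together with their maps to $X$. The cotangent line of the main branch is the tangent line of the tail tensored with $\wN^{-1}$. So the twisted boundary with $k$ tails is the derived fiber product
\[
\fQ_{n+k,d-ke}\times_{(\II X)^k}(\T\times B\C^\times)^k.
\]
Here $B\C^\times$ classifies $\wN$, and the map $\gamma:\T\times B\C^\times\to\II X$ is $\cev$ followed by tensoring the line bundle on the gerbe with $\wN^{-1}$.

A sheaf of weight $a/r$ on $\II X$ pulls back under $\gamma$ to its pullback under $\cev$ times $\wN^{-a}$. Hence, for a complex $\mathcal G$ on $\T$,
\begin{equation}\label{gamma}
\gamma_*(\mathcal G\otimes\wN^l)=\text{the component of weight $-l/r$ of }\cev_*\mathcal G.
\end{equation}

Light points avoid the nodes. So on the twisted boundary, $\E$ is the external product of the complexes $\E$ of the main part and of the tails, compatibly with $S_k$. Define
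\[
\mathcal A=\gamma_*\Big(\E\otimes\bigoplus_{l\geq1}\wN^l[-1]\Big),\qquad
\mathcal B=\gamma_*\Big(\E\otimes\rho^*\Omega\otimes\bigoplus_{l\leq0}\wN^l\Big).
\]
By \eqref{expansions} and \eqref{gamma}, these are perfect complexes with classes $-(U_e^{(0)})_{<0}$ and $(U_e^{(\infty)})_{\geq0}$. By \eqref{plus},
\[
\mathcal B-\mathcal A=[U_e]_+.
\]

By the K\"unneth formula, \eqref{minus} is the $S_n\times S_k$-invariant correlator on $\rho^{-1}(\fP^e_{n+k,d-ke})$ with $\mathcal A$ inserted at the last $k$ markings. Likewise, \eqref{plusstratum} is the correlator on $\rho^{-1}(\fP^{e-1}_{n+k,d-ke})$ with $\mathcal B$ inserted there. The external power of a direct sum decomposes by the binomial formula. Summing over $k$, $j$ and all permitted $(n,d)$, we get
\[
C^e(\tau+\mathcal A)=C^{e-1}(\tau+\mathcal B)-[U_e]_-.
\]
The last term accounts for the excluded pairs $(0,d)$ with $d\leq e$. The only non-empty moduli space that they would contribute is the one in Lemma \ref{lastwall}.

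Replace $\tau$ by $\tau-\mathcal A$ and add $1-q+\tau+\sum_{d\leq e}U_d$ to both sides. This gives $\J^e(\tau)=\J^{e-1}(\tau+[U_e]_+)$. \qed

\subsection{Proof of Proposition \ref{formula}}\label{fixed}

This is the usual graph space computation \cite{CCK,Webb,Wen}, in which we keep the fractional weights.

The choice of an origin on a tail is an affine line bundle over $\T$ whose coordinate has weight $1$. So tails with an origin contribute $U_d/(1-q)$. Pull their stack back to the universal gerbe $IX\times B\C^\times$. It becomes $[\mathcal Z/\C^\times]$, where $\mathcal Z$ parametrizes quasimaps with light points from a fixed weighted projective line, and $\C^\times$ rotates the line. We apply virtual localization \cite{KiS} on $\mathcal Z$, and then the proper pushforward of Section \ref{tails}.

At a fixed point, all light points are at the origin. Equivariant $G$-bundles on the affine line are induced from cocharacters. Thus a fixed quasimap has the form $z\mapsto z^\lambda v$ for a rational coweight $\lambda$, unique up to $W$. Here $v$ is a stable point of
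\[
R^\lambda=\bigoplus_{w(\lambda)\in\Z_{\geq0}}R_w.
\]
The equivariant automorphisms of the bundle form the parabolic subgroup $H_\lambda\subset Z(g_\lambda)^0$ with roots $\{\alpha:\alpha(\lambda)\in\Z_{\geq0}\}$. The fixed component is $[(R^\lambda\cap R^{ss})/H_\lambda]$, with its natural map to $X_{g_\lambda}$.

The tangent complex of the quasimap is $R\Gamma(u^*R)-R\Gamma(u^*\mathfrak g)$. A weight $\xi$ with $\xi(\lambda)=a$ contributes to the dual of $R\Gamma$ the character
\begin{equation}\label{character}
\sum_{0\leq b\leq a}P^\xi q^b-\sum_{a<b<0}P^\xi q^b,\qquad b\in a+\Z,
\end{equation}
where $b$ is the order of vanishing at $\infty$. The terms with $b=0$ make up the cotangent bundle of the fixed component. The other terms give $I_\lambda$ with its factors $1-P^w$ and $(1-P^\alpha)^{-1}$ removed.

The pushforward to $X_{g_\lambda}$ restores these factors. The first kind is the Koszul class of $R^\lambda\subset R^{g_\lambda}$. The second is the Weyl denominator of $Z(g_\lambda)/H_\lambda$, for which the pushforward is $|W_\lambda|^{-1}\Ind_{g_\lambda}$, with $W_\lambda$ the stabilizer of $\lambda$.

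Finally, $\t$ restricts at the origin to $\t(Pq^\lambda,q)$, and the position of a light point contributes $1/(1-q)$. Taking $S_m$-invariants and summing over $m$ gives $\Exp(\t(Pq^\lambda,q)/(1-q))$. The sum over $W$-orbits of $\lambda$ is now \eqref{bigI}, where the term with $\lambda=0$ and $m=0$ accounts for $1-q$. \qed

\section{Explicit reconstruction}\label{recon}

\subsection{Special case of $X=BS_3$}

Let $G=GL(2)$ act on binary cubics $R=\Sym^3\C^2\otimes\det^{-1}$, with weights $(2,-1)$, $(1,0)$, $(0,1)$, $(-1,2)$. The cubics with non-zero discriminant form one orbit with stabilizer $S_3$, so $X=BS_3$.

Write $Q^\lambda=Q^{\lambda_1+\lambda_2}$. Up to $W$, the non-zero coweights that contribute through order $Q^1$ are $(\frac12,0)$, $(1,0)$ and $(\frac23,\frac13)$. On the fixed components of the first two we have $P_2=P_1^2=1$. On that of the third we have $P_2=P_1^2$ and $P_1^3=1$. This gives
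\[
(1-q)I(0)=1-q+Q^{1/2}\,\mathbf 1_{(12)}+Q\left(\frac{[\C^3]}{1-q^2}+\frac{\mathbf 1_{(123)}}{1-P_1q^{2/3}}\right)+O(Q^{3/2}),
\]
where $\C^3$ is the permutation representation.

So the input begins with a simple branch point. The two terms of order $Q$ come from covers with two simple branch points, which are respectively unramified and totally ramified over $p_0$. In both cases, exchanging the branch points leaves only the even powers of $\wL_0$ invariant, in agreement with Theorem \ref{oncone}.

The stacks $BS_4$ and $BS_5$ arise in the same way from pairs of ternary quadratic forms and from quadruples of alternating forms in five variables \cite{WY}. The groups are connected, with derived groups $SL(2)\times SL(3)$ and $SL(4)\times SL(5)$. Corollary \ref{all} therefore applies to all three.

\subsection{General case: the tangent map}

Define an operator, linear over Laurent series in $Q$, by
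\[
D(\t)=\Big[\frac1{|W|}\sum_\lambda Q^\lambda\Ind_{g_\lambda}\big(I_\lambda\,\t(Pq^\lambda,q)\big)\Big]_+.
\]
Write $\t_n$ for the $A_n$-component of $\t$. Since $\Psi^kA_n\subset A_{kn}$, the $A_n$-component of $\tau(\t)$ for $n\geq1$ has the form
\begin{equation}\label{triangular}
D(\t_n)+(\text{an expression in }\t_1,\ldots,\t_{n-1}).
\end{equation}

Fix a sector $X_g$ and choose a rational coweight $\mu$ with $g_\mu=g$. Moving $\mu$ into the fundamental alcove by the affine Weyl group changes $g$ only by conjugation. Adding a large multiple of $\sigma$ changes neither $g$ nor the numbers $\alpha(\mu)$. So for a positive system $\Phi^+$ we may assume
\begin{equation}\label{alcove}
0\leq\alpha(\mu)\leq1\quad(\alpha\in\Phi^+),\qquad\qquad m_w:=\lceil w(\mu)\rceil\geq0\quad\text{for all }w.
\end{equation}
For $\varphi\in\Rep(T)[q^{\pm1}]$ put
\begin{equation}\label{insertion}
\psi=\varphi\cdot\frac{\prod_w\prod_{i=0}^{m_w-1}(1-P^wq^{-i})}{\prod_{\alpha\in\Phi^+}(1-P^\alpha)},
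\qquad\qquad
\t_{\mu,\varphi}=Q^{-\mu}\sum_{s\in W}s(\psi).
\end{equation}
By the Weyl character formula, $Q^\mu\t_{\mu,\varphi}$ lies in $\Rep(G)[q^{\pm1}]$. Geometrically, it requires that the $w$-coordinate of the quasimap vanish to order $m_w$ at the light point, with respect to some flag.

\begin{proposition}\label{leading}
Let $\Delta=\{\alpha:\alpha(\mu)=-1\}\cup\{\alpha\in\Phi^+:\alpha(\mu)=0\}$. Then
\[
D(\t_{\mu,\varphi})=\Ind_g\frac{\varphi(Pq^\mu,q)}{\prod_{\alpha\in\Delta}(1-P^\alpha)}+(\text{terms with }\theta(\beta)>0).
\]
\end{proposition}

\begin{proof}
For any $\lambda$, the denominators of $I_\lambda\,\psi(Pq^\lambda,q)$ that do not involve $q$ are the $1-P^\alpha$ for $\alpha$ in
\[
\{\alpha:\alpha(\lambda)\in\Z_{<0}\}\cup\{\alpha\in\Phi^+:\alpha(\lambda)=0\}.
\]
This is a positive system of $\Phi_{g_\lambda}$, so the product is a $g_\lambda$-fraction. The same holds for each $s(\psi)$. We may therefore induce term by term and use the $W$-symmetry within each orbit of $\lambda$. This gives
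\[
D(\t_{\mu,\varphi})=\Big[\sum_\lambda Q^{\lambda-\mu}\Ind_{g_\lambda}\big(I_\lambda\,\psi(Pq^\lambda,q)\big)\Big]_+.
\]

By the definition of $\Gamma$,
\begin{equation}\label{shift}
\Gamma(x;a)\prod_{i=0}^{m-1}(1-xq^{a-i})=\Gamma(x;a-m).
\end{equation}
Hence Lemma \ref{vanish} applies, with $n_w=m_w$ and $\eta=\lambda-\mu$. It shows that every non-zero term has $\lambda=\mu$ or $\theta(\lambda-\mu)>0$.

Consider $\lambda=\mu$. We have $\Gamma(x;a)=1$ for $-1<a\leq0$, so by \eqref{shift} the weights of $R$ contribute $1$. By \eqref{alcove}, the roots contribute to $I_\mu$ the factor
\[
\frac{\prod_{\alpha(\mu)>0}(1-P^\alpha q^{\alpha(\mu)})}{\prod_{\alpha(\mu)=-1}(1-P^\alpha)}.
\]
Its numerator cancels exactly those denominators of $\psi(Pq^\mu,q)$ that involve $q$. What remains is the stated fraction, whose induction is already a Laurent polynomial.
\end{proof}

\subsection{Proof of Theorem \ref{cover} and Corollary \ref{all}}\label{toral}

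\subsubsection*{The image of $\tau$}

All terms of \eqref{bigI} are induced, so $\tau(\t)-\tau(0)\in\K_+^{\tor}\otimes\Lambda_+$.

Conversely, the elements $\varphi(Pq^\mu,q)$ include all monomials $P^\xi q^b$ with $b\in\xi(\mu)+\Z$. By the Borel--Weil theorem, every irreducible representation of $Z(g)^0$ is a pushforward from the flag variety. Also, $\varepsilon_gE$ is a rational multiple of the representation induced from $E|_{Z(g)^0}$. Since $\Rep(Z(g))$ surjects onto $K(X_g)$, the leading terms in Proposition \ref{leading} span $\varepsilon_g\K_+$.

There are finitely many sectors, and $\theta$-degrees are integers. So any Laurent series with coefficients in $\K_+^{\tor}\otimes A_n$ lies in the image of $D$: one cancels its terms of lowest degree by the classes \eqref{insertion}, and repeats. By \eqref{triangular}, we can now solve $\tau(\t)=\tau(0)+\tau'$ for any $\tau'\in\K_+^{\tor}\otimes\Lambda_+$, by induction on $n$.

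\subsubsection*{The condition $(*)$}

An element $h\in Z(g)$ of finite order lies in $Z(g)^0$ if and only if $g$ and $h$ lie in a common torus. Indeed, $g$ is central in $Z(g)^0$ and so belongs to all of its maximal tori.

Suppose $h\notin Z(g)^0$ fixes a point of $R^{ss,g}$. Taking the trace of $h$ at this point is a ring homomorphism on $K(X_g)$ which sends $\varepsilon_g$ to $0$, so $\varepsilon_g\neq1$. If there is no such $h$, then the idempotent $1-\varepsilon_g$ vanishes on the support described in Section \ref{Kring}, so it is zero. This proves the equivalence.

When the derived group is simply connected, all $Z(g)$ are connected by Steinberg's theorem \cite{St}, and $(*)$ follows. This completes the proof of Theorem \ref{cover}.

\subsubsection*{All values of $\J$}

The first assertion of Corollary \ref{all} restates Theorems \ref{oncone} and \ref{cover}. For the second, fix a coefficient of $\J(\tau)$. Only finitely many terms $\sum_{i=1}^mc_iv_i$ of $\tau-\tau(0)$ affect it, with $v_i\in\K_+$ and $c_i\in\Lambda$.

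Take for $A$ the free $\lambda$-algebra on generators $x_1,\ldots,x_m$, and solve $\tau(\t)=\tau(0)+\sum x_iv_i$ as above. Then
\[
(1-q)I(\t)=\J\Big(\tau(0)+\sum x_iv_i\Big).
\]
The right side has no terms of negative Novikov degree, so we may substitute $x_i=c_i$. The chosen coefficient requires only finitely many steps of the recursion. \qed

\subsubsection*{An example where $(*)$ fails}

Let $G=GL(1)\times GL(2)\times SO(3)$ act on $R=\Hom(\C,\C^2)\oplus\Hom(\C^2,\C^3)$, and choose $\theta$ to give an ample bundle $\O(a,b)$ on $\operatorname{Flag}(1,2;3)$. The maximal torus of $SO(3)$ has weights $\pm a,\pm b,\pm(a+b)$ at the six fixed flags. None of these is zero, so there are no strictly semistable points.

The stable flags are those that come from an orthogonal frame. They form one orbit, whose stabilizer is the diagonal subgroup $(\Z/2)^2\subset SO(3)$. This subgroup lies in no torus. Here $\K_+$ has rank $16$ over $\QQ[q^{\pm1}]$, while $\K_+^{\tor}$ has rank $10$.

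\subsection{Proof of Theorem \ref{toric}}

A power series in variables $z$ is called admissible if it equals $\Exp(f/(1-q))$, where the coefficients of $f$ lie in $\Z[q^{\pm1}]$. We use the following case of \cite[Theorem 9]{KS}. An admissible series remains admissible if the coefficient of each $z^k$ is multiplied by $q^{\sum_{i<j}b_{ij}k_ik_j}$, for fixed integers $b_{ij}$.

First let each $\t_\mu$ be a sum of independent variables $x_j$. Put $m_{jw}=\lceil w(\mu)\rceil$ for the $\mu$ to which $x_j$ belongs, and $n_w(k)=\sum_jk_jm_{jw}$. With further variables $a_w$, consider
\[
H=\sum_k\prod_j\frac{x_j^{k_j}}{(q;q)_{k_j}}\prod_w\prod_{i=0}^{n_w(k)-1}(1-a_wq^{-i}).
\]
The innermost product equals $(a_wq^{1-n_w(k)};q)_\infty/(a_wq;q)_\infty$. So $H\prod_w(a_wq;q)_\infty$ is obtained from the admissible series $\prod_j(x_j;q)_\infty^{-1}\prod_w(a_wq;q)_\infty$ by multiplying the coefficient of $x^ka^l$ by $q^{-\sum m_{jw}k_jl_w}$.

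Hence $H=\Exp(f/(1-q))$, where the coefficient of each $x^k$ in $f$ is a Laurent polynomial in $q$. It is a polynomial in $a$, as is true for $H$. Also, $f$ is symmetric in the variables belonging to each $\mu$, and is compatible with setting a variable to zero.

We may therefore substitute $a_w=P^w$, and substitute $Q^{-\mu}\t_\mu$ for the $\mu$-th alphabet, for any $\t_\mu\in\Rep(T)[q^{\pm1}]\otimes\Lambda_+$. Taking the resulting $f$ as $\t$ in \eqref{bigI} and using \eqref{shift}, we obtain the series in Theorem \ref{toric}. By Theorem \ref{oncone} it is a value of $\J$.

Apply Lemma \ref{vanish} with $\eta=\lambda-\sum k_\mu\mu$. It shows that each Novikov monomial in this series is $1$ or has positive degree. So the identity persists when we specialize the coefficients of the $\t_\mu$ to $\mathfrak m$.

Modulo terms of positive Novikov degree, the linear part of the input is $\sum_\mu\t_\mu(Pq^\mu,q)\mathbf 1_{g_\mu}$. This map is onto $\K_+$. Surjectivity follows by induction on the sum of the $A$-degree and the Novikov degree. \qed

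\section{Twisted theories}\label{twist}

Let $E$ be a representation of $G$, and put $V=R\pi_*(u^*E(-p_0))$. We twist \eqref{J} by tensoring $\O^{\virt}$ with a product of complexes of the following three kinds, for various $E$:
\[
\Sym(\hbar V^\vee[1]),\qquad \Sym(\hbar V^\vee),\qquad (\det V)^{-l}[\,l\rk V].
\]
Here $\hbar\in A_1$ satisfies $\Psi^k\hbar=\hbar^k$, and $l\in\Z$. These are the equivariant Euler class, its inverse, and the \textbf{level structure} of Ruan and Zhang \cite{RZ}. The twist by $-p_0$ plays the role of the modified Poincar\'e pairing. We use the graded determinant, which differs from the ungraded one by the sign $(-1)^{l\rk V}$, because it is compatible with permutations of direct summands.

Let $c_\lambda$ be the product of the corresponding factors
\[
\prod_\xi\Gamma(\hbar P^\xi;\xi(\lambda))^{-1},\qquad
\prod_\xi\Gamma(\hbar P^\xi;\xi(\lambda)),\qquad
\prod_\xi\left(\frac{\prod_{b\leq\xi(\lambda)}(-P^\xi q^b)}{\prod_{b\leq0}(-P^\xi q^b)}\right)^l,
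\]
where $\xi$ runs over the weights of $E$, $b\in\xi(\lambda)+\Z$, and the first two are expanded in $\hbar$.

\begin{theorem}\label{twisted}
Theorems \ref{oncone} and \ref{cover} and Corollary \ref{all} hold for the twisted big $\J$-function, with $I_\lambda$ replaced by $c_\lambda I_\lambda$ in \eqref{bigI}.
\end{theorem}

\begin{proof}
Include the twisting in $\E$, and work modulo an arbitrary power of $\hbar$. On a curve with $k$ tails attached, restriction to the main part gives an $S_k$-equivariant triangle
\[
\bigoplus_{i=1}^kV_{\mathrm{tail},i}\longrightarrow V\longrightarrow V_{\mathrm{main}}.
\]
So each twisting complex has an equivariant filtration whose associated graded is the external product of the twisting complexes of the pieces. This product property is all that Section \ref{gluing} uses about $\E$, and Proposition \ref{crossing} follows.

In Section \ref{fixed}, the character of $V^\vee$ on a fixed component is given by \eqref{character}, minus $P^\xi$ for each $\xi$ with $\xi(\lambda)\in\Z$. This produces the factor $c_\lambda$, and Theorem \ref{oncone} follows.

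The first two kinds of factors are $1$ modulo $\Lambda_+$, so they do not change the operator $D$. The third multiplies $\varphi(Pq^\mu,q)$ in Proposition \ref{leading} by a monomial $\pm P^\xi q^b$ with $b\in\xi(\mu)+\Z$. This does not change the span of the leading terms. The argument of Section \ref{toral} now applies word for word.
\end{proof}

\end{document}
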